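\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\dv}{div}

\title[The Full Spectrum on Collapsing Special Lagrangians]{The Full Spectrum of the Linearized Self-Shrinker Operator on Collapsing Special Lagrangians}
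\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H_a$ be the linearized self-shrinker operator on the cohomogeneity-one special Lagrangian neck of size $a$ in $\C^n$, acting on odd invariant functions. For $n\ge3$ and bounded $k$, Stolarski and Su showed that its $k$-th eigenvalue is $1-k+O(a)$. We prove that this eigenvalue is strictly less than $1-k$ for all $n\ge 2$, $k\ge0$ and $a>0$, so the spectral gap needs no smallness assumption. We then find the leading term of the eigenvalue shift and of its $a$-derivative as $a\to0$, uniformly over the whole spectrum. For fixed $k$ the shift is asymptotic to an explicit multiple of $a^{n-2}$, or of $1/|\log a|$ if $n=2$. Finally, we remove all symmetry assumptions and prove eigenvalue estimates, with constants independent of the index, on every asymptotically conical special Lagrangian.
\end{abstract}

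\maketitle
\tableofcontents

\section{Introduction}

Many Type II singularities of parabolic equations consist of a stationary solution that collapses faster than the self-similar scale. The possible rates of collapse are read off from the spectrum of the rescaled equation, linearized at the collapsing solution. This is a singular perturbation problem with two length scales. It has been analyzed by Dejak--Lushnikov--Ovchinnikov--Sigal~\cite{DLOS} and Collot--Ghoul--Masmoudi--Nguyen~\cite{CGMN} for the Keller--Segel system, by Had\v zi\'c--Rapha\"el~\cite{HR} for the Stefan problem, and by Collot--Merle--Rapha\"el~\cite{CMR} for the semilinear heat equation.

For Lagrangian mean curvature flow the stationary solutions are special Lagrangian (SL) submanifolds. Stolarski--Su~\cite{SSa} developed the spectral theory for the cohomogeneity-one SL necks $a\overline L\subset\C^n$. They used it in~\cite{SSb} to construct singularities with precise blow-up rates, some of which have bounded mean curvature~\cite{SSc}. The profile curve of $a\overline L$ is
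\begin{equation}\label{profile}
 \big\{a(\cos n\alpha)^{-1/n}(\sin\alpha,\cos\alpha): |\alpha|<\alpha_0\big\},\qquad \alpha_0=\frac{\pi}{2n}.
\end{equation}
It is the graph of an even function $f_a(s)$, and the linearized operator is
\[
 H_au=\frac{u_{ss}}{1+(\partial_sf_a)^2}+(n-1)\frac{su_s}{s^2+f_a^2}-\frac s2u_s+u .
\]
This operator is self-adjoint on $L^2_a=L^2(\R,e^{-F_a}dV_a)$, where
\[
 dV_a=\sqrt{(1+(\partial_sf_a)^2)(s^2+f_a^2)^{n-1}}\,ds,\qquad
 F_a(s)=\frac12\int_0^s\tilde s\,\big(1+(\partial_sf_a)^2\big)\,d\tilde s .
\]
On odd functions it has simple eigenvalues $\lambda_0(a)>\lambda_1(a)>\cdots$, with eigenfunctions $\phi_{k,a}$. Write
\[
 \lambda_k(a)=1-k+\widetilde\lambda_k(a).
\]
Theorem 1.1 of \cite{SSa} concerns $n\ge3$, a fixed $K$, and $a$ small depending on $K$ and on $\epsilon>0$. It gives $|\widetilde\lambda_k|\le C_Ka$ and $|\partial_a\widetilde\lambda_k|\le C_K$ for $k\le K$, and $H_a\le-K+\epsilon$ on odd functions orthogonal to $\phi_{0,a},\dots,\phi_{K,a}$.

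In this paper we find the true size of $\widetilde\lambda_k$, and we remove the restrictions on the index, the dimension and the symmetry. Our first result is that the gap holds at every scale, with $\epsilon=0$.

\begin{theorem}[Spectral Gap at All Scales]\label{thm gap}
For all $n\ge2$, $a>0$ and $k\ge0$ we have $\lambda_k(a)<1-k$. In particular, let $K\ge0$, and let $v$ be an odd function with $v,\partial_sv,H_av\in L^2_a$ that is orthogonal to $\phi_{0,a},\dots,\phi_{K,a}$. Then
\[
 \langle v,H_av\rangle_{L^2_a}\le-K\|v\|_{L^2_a}^2 .
\]
\end{theorem}

The constant is optimal, since $\lambda_{K+1}(a)\to-K$ as $a\to0$. The size of the shift is governed by one function $\Theta$, which depends only on the Laplacian of $\overline L$. Let $\ell$ be arclength on the curve \eqref{profile} with $a=1$, measured from $\alpha=0$, and let $r(\ell)$ be the distance to the origin. For $\omega>0$ let $\chi_\omega(\ell)$ be the solution of
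\begin{equation}\label{chi}
 \chi''+(n-1)\frac{r'}r\chi'+\omega^2\chi=0,\quad \chi(0)=0<\chi'(0),\quad
 \lim_{\ell\to\infty}r^{n-1}(\chi'^2+\omega^2\chi^2)=\frac\omega\pi .
\end{equation}
Set
\begin{equation}\label{Theta}
 \cJ[\chi]=2(n-1)\int_0^\infty r^{-n-1}\chi'^2\,d\ell,\qquad
 \Theta(\omega)=\int_0^\omega\cJ[\chi_t]\,\frac{dt}t .
\end{equation}

\begin{theorem}[Uniform Eigenvalue Asymptotics]\label{thm asymp}
Let $n\ge2$, and put
\[
 \omega_k=a\sqrt{k+n/4},\qquad \theta_k=\frac{\Gamma(k+n/2)}{k!\,(k+n/4)^{n/2-1}} .
\]
As $a\to0$, uniformly in all integers $k\ge0$,
\[
 \widetilde\lambda_k(a)=-(1+o(1))\,\theta_k\,\Theta(\omega_k),\qquad
 a\,\partial_a\widetilde\lambda_k(a)=-(1+o(1))\,\theta_k\,\omega_k\Theta'(\omega_k).
\]
The function $\Theta$ is $C^1$ on $(0,\infty)$ with $\Theta'>0$. It satisfies
\[
 \Theta(\omega)\sim\begin{cases}c_n\,\omega^{n-2},&n\ge3,\\ (2|\log\omega|)^{-1},&n=2,\end{cases}\quad(\omega\to0),
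 \qquad \Theta(\omega)\sim d_n\,\omega\quad(\omega\to\infty),
\]
and these asymptotics may be differentiated once. In terms of the Beta function,
\[
 c_n=\frac{n}{2^{n-2}\,\Gamma(\frac n2)^2\,\mathrm B(\frac{n-2}{2n},\frac12)},\qquad
 d_n=\frac{n-1}{2\pi n}\,\mathrm B\Big(1-\frac1{2n},\frac12\Big).
\]
\end{theorem}

Thus, as $a\to0$, the shift tends to zero if and only if $a^2k\to0$. In that range
\[
 \widetilde\lambda_k(a)\sim-c_n\frac{\Gamma(k+n/2)}{k!}\,a^{n-2}\quad(n\ge3),\qquad
 \widetilde\lambda_k(a)\sim-\frac1{|\log(a^2(k+1))|}\quad(n=2).
\]
In particular the rate $O(a)$ of \cite{SSa} is sharp only for $n=3$.

We now drop the symmetry. Let $(M,g,F)$ be a weighted $n$-manifold that is asymptotically conical of order $\eta>0$ (Definition~\ref{defn AC}), with link $\Sigma=\Sigma_1\sqcup\dots\sqcup\Sigma_m$. Consider, on all of $L^2(M,e^{-a^2F}dV_g)$, the operator
\[
 \cH_a=a^{-2}\Delta_g-\langle\nabla F,\nabla\,\cdot\,\rangle+1 .
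\]
Every connected asymptotically conical SL $L\subset\C^n$ of rate $\gamma<2$, in the sense of Joyce~\cite{Joy}, is an example with $F=|\mathbf x|^2/4$ and $\eta=2-\gamma$. In that case $\cH_a$ is the linearized self-shrinker operator $\Delta-\frac12\mathbf x\cdot\nabla+1$ of $aL$. The operator $H_a$ is the restriction of another example, with $\eta=n$, to odd invariant functions.

Let $\Lambda_0(a)\ge\Lambda_1(a)\ge\cdots$ be the eigenvalues of $\cH_a$. Let $\Lambda_j(0)$ be those of the cone. They are the numbers $1-k-d/2$, where $k\ge0$ is an integer, $d\ge0$, and $d(d+n-2)$ runs over the spectrum of $-\Delta_\Sigma$ with multiplicity. For $\bp,\bq\in\R^m$ define the capacity form
\[
 \cQ(\bp,\bq)=\int_M\langle\nabla\xi_{\bp},\nabla\xi_{\bq}\rangle\quad(n\ge3),\qquad
 \cQ(\bp,\bq)=\sum_i|\Sigma_i|(p_i-\bar p)(q_i-\bar q)\quad(n=2).
\]
Here $\xi_{\bp}$ is the harmonic function with limit $p_i$ on the $i$-th end, and $\bar p=\sum|\Sigma_i|p_i/|\Sigma|$. Let $0=\kappa_1<\kappa_2\le\dots\le\kappa_m$ be the eigenvalues of $\cQ$ relative to $\sum|\Sigma_i|p_i^2$.

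\begin{theorem}[Eigenvalues Without Symmetry]\label{thm general}
Let $n\ge2$ and $\eta\notin\{1,n-2\}$. There are $C,\epsilon>0$, depending only on $(M,g,F)$ and $\eta$, with the following property. For $j\ge0$ and $0<a\le1$ put
\[
 E=1+\frac n4-\Lambda_j(0),\qquad\omega=a\sqrt E,\qquad\tau=\omega^\eta E^{\max\{1-\eta,0\}} .
\]
\begin{enumerate}
\item[(i)] If $n\ge3$, then
\[
 |\Lambda_j(a)-\Lambda_j(0)|\le C(\omega^{n-2}+\tau).
\]
The left side is also at most $C$ if $\eta\ge2$. If $\tau\le\epsilon$, then $|a\,\partial_a\Lambda_j(a)|\le C(\omega^{n-2}+\tau)$.
\item[(ii)] If $n=2$ and $\tau\le\epsilon$, then
\[
 |\Lambda_j(a)-\Lambda_j(0)|\le C\big(|\log\omega|^{-1}+\tau\big),\qquad
 |a\,\partial_a\Lambda_j(a)|\le C\big(|\log\omega|^{-2}+\tau\big).
\]
\item[(iii)] Suppose $\eta>n-2$. Put $\varepsilon_a=a^{n-2}$ if $n\ge3$, and $\varepsilon_a=1/|\log a|$ if $n=2$. For each fixed integer $k\ge0$, the $m-1$ smallest of the eigenvalues that converge to $1-k$ are
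\[
 1-k-(\gamma_k\kappa_i+o(1))\,\varepsilon_a\quad(2\le i\le m),\qquad
 \gamma_k=\frac{\Gamma(k+n/2)}{2^{n-1}\,k!\,\Gamma(n/2)^2}.
\]
For every remaining fixed index $j$ we have $\Lambda_j(a)-\Lambda_j(0)=o(\varepsilon_a)$.
\end{enumerate}
At a crossing, $\partial_a$ denotes either one-sided derivative.
\end{theorem}

The condition on $\eta$ excludes no manifold, because $\eta$ may always be decreased. On the orthogonal complement of the first $j$ eigenfunctions we have $\cH_a\le\Lambda_j(a)$, so (i) and (ii) contain the corresponding spectral gap estimates. For an arbitrary Lawlor neck with $n\ge3$ we have $\eta=n$, and (i) reads
\[
 |\Lambda_j(a)-\Lambda_j(0)|\le C\min\{1,\omega^{n-2}\}\qquad\text{for all }j\ge0,\ 0<a\le1 .
\]
Theorem~\ref{thm asymp} shows that the term $\omega^{n-2}$ in (i) is optimal in both $a$ and $E$. We do not claim that the term $\tau$ is optimal, and without symmetry we identify the leading constant only for fixed $j$.

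Several ingredients have precedents. Spectral convergence under conic degeneration of compact manifolds was studied by Rowlett~\cite{Row} and Ann\'e--Takahashi~\cite{AT}. Capacity forms describe the splitting of eigenvalues by small holes; see Courtois~\cite{Cou} and Abatangelo--L\'ena--Musolino~\cite{ALM}. In physics, level shifts in a harmonic trap are expressed through a scattering phase~\cite{BERW,Koh}, and $\Theta$ plays the role of that phase. The proof of Theorem~\ref{thm gap} uses iterated Darboux transformations, which go back to Crum~\cite{Cru} and were used to bound higher eigenvalues of diffusions by Bonnefont--Joulin~\cite{BJ}. The new point there is a comparison operator that works for every $a$.

For the other two theorems we do not glue eigenfunctions as in \cite{SSa}. A virial identity writes $\partial_a\Lambda_j$ as an integral concentrated near the neck. A Morawetz estimate, in the spirit of Perthame--Vega~\cite{PV}, then bounds that integral uniformly in $j$.

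Section~\ref{sec prelim} sets up the operators and the virial identity. Theorem~\ref{thm general} is proved in Section~\ref{sec general}, and Theorems~\ref{thm gap} and~\ref{thm asymp} in Section~\ref{sec neck}. Appendix~\ref{sec app} contains a trigonometric inequality and an eigenvalue count.

\section{Preliminaries}\label{sec prelim}

\subsection{Asymptotically Conical Weighted Manifolds}

\begin{definition}\label{defn AC}
Let $(M^n,g)$ be complete and connected, $n\ge2$, and let $F\in C^\infty(M)$. We call $(M,g,F)$ asymptotically conical of order $\eta>0$ if the complement of a compact set is identified with $(r_0,\infty)\times\Sigma$, for a closed Riemannian manifold $\Sigma$, in such a way that with $g_{\cC}=dr^2+r^2g_\Sigma$,
\[
 |\nabla^l(g-g_{\cC})|+r^{-1}\big|\nabla^l\big(dF-\tfrac r2\,dr\big)\big|=O(r^{-\eta-l})\qquad\text{for all }l\ge0 .
\]
\end{definition}

Enlarging $r_0\ge2$, we extend $r$ to a smooth function $r\ge1$ on $M$ such that $\{r>r_0\}$ is the union of the ends. Throughout, $h=a^2$. The substitution $\psi=e^{-hF/2}u$ transforms $1+\frac n4-\cH_a$ into
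\[
 P_a=-h^{-1}\Delta+hU+Z,\qquad U=\tfrac14|\nabla F|^2=\tfrac{r^2}{16}+O(r^{2-\eta}),\qquad Z=\tfrac n4-\tfrac12\Delta F=O(r^{-\eta}),
\]
on $L^2(M,dV_g)$. These expansions may be differentiated. The spectrum of $P_a$ is discrete and consists of the numbers $E_j(a)=1+\frac n4-\Lambda_j(a)\ge\frac n4$. Eigenfunctions and their derivatives decay faster than any power of $r$~\cite{Agm}.

The form domain of $P_a$ does not depend on $a$, so $P_a$ is an analytic family of type (B) with compact resolvent. By \cite[VII.4]{Kat}, its eigenvalues and eigenfunctions locally form analytic branches. Hence $E_j$ is locally Lipschitz, and each one-sided derivative equals $\langle(\partial_aP_a)\psi,\psi\rangle/\|\psi\|^2$ for some eigenfunction $\psi$ with eigenvalue $E_j(a)$.

In the coordinate $\rho=ar$, the coefficients of $P_a$ converge locally smoothly on $\cC=(0,\infty)\times\Sigma$ to those of $P_0=-\Delta_{\cC}+\rho^2/16$. We take the Friedrichs extension of $P_0$ from $C_c^\infty(\cC)$. It has the eigenbasis
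\begin{equation}\label{cone}
 \rho^dL_k^{(d+n/2-1)}(\rho^2/4)\,e^{-\rho^2/8}\,\mathsf Y,\qquad-\Delta_\Sigma\mathsf Y=d(d+n-2)\mathsf Y,\quad d\ge0,
\end{equation}
with eigenvalues $\frac n4+k+\frac d2$, where $L_k^{(\cdot)}$ are the Laguerre polynomials. Let $\bp(\phi)\in\R^m$ list the limits at $\rho=0$ of an eigenfunction $\phi$ on the $m$ components. Then $\bp(\phi)=0$ if $d>0$. If $d=0$, the standard values of the Laguerre polynomials at zero and of their norms give
\begin{equation}\label{vertex}
 \sum_i|\Sigma_i|\,p_i(\phi)^2=\gamma_k\|\phi\|^2_{L^2(\cC)} .
\end{equation}

We recall two standard facts for $n\ge3$. The functions $r^{-\beta}$, $0<\beta<n-2$, are superharmonic near infinity. Using them as barriers, one constructs $\xi_{\bp}$ with $|\xi_{\bp}-p_i|+r|\nabla\xi_{\bp}|=O(r^{-\beta})$. Also, by the Harnack inequality on the cross-sections and the maximum principle, a bounded harmonic function has a limit on each end. It therefore equals some $\xi_{\bp}$.

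\subsection{Notation}

We write $x\lesssim y$ or $x=O(y)$ when the implied constant does not depend on $a$ or on the eigenfunction. The notation $x\sim y$ means $x/y\to1$. For an eigenfunction $\psi$ of $P_a$ with eigenvalue $E$, where $a\le1$, we set
\[
 \omega=a\sqrt E,\qquad R_*=\frac\omega h=\frac E\omega,\qquad\tau=\omega^\eta E^{\max\{1-\eta,0\}},\qquad V=h^2U+hZ .
\]
Thus $h\le2\omega^2$, and $\omega$ is small whenever $\tau$ is. We normalize $\psi$ so that
\begin{equation}\label{eq psi}
 -\Delta\psi+V\psi=\omega^2\psi,\qquad h\int_M\psi^2=1 .
\end{equation}
We also write
\[
 \mathsf e=|\nabla\psi|^2+(\omega^2+h^2r^2)\psi^2,\qquad
 \mathsf L=|\nabla\psi|^2+(V-\omega^2)\psi^2,\qquad
 \cI=\int_Mr^{-\eta}\,\mathsf e .
\]
Testing \eqref{eq psi} with $\psi$, and then using Cauchy--Schwarz, gives
\begin{equation}\label{energy}
 \int_M\mathsf e\lesssim\frac{\omega^2}h=\omega R_*,\qquad h^2\int_Mr\psi^2\lesssim\omega .
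\end{equation}

\subsection{The Virial Identity}

Let $\zeta$ be a function and $Y$ a vector field, both of polynomial growth together with their derivatives. Testing \eqref{eq psi} with $\zeta\psi$ and with $2Y\psi$ gives
\begin{align}
 \int\zeta\,\mathsf L&=\frac12\int(\Delta\zeta)\psi^2,\label{R1}\\
 2\int\nabla Y(\nabla\psi,\nabla\psi)&=\int(\dv Y)\,\mathsf L+\int(YV)\psi^2 .\label{R2}
\end{align}
Let $X=r\nabla r$, so that $\nabla X=g+O(r^{-\eta})$.

\begin{lemma}\label{lem virial}
Along an analytic branch of eigenvalues,
\begin{equation}\label{virial}
 a\,\partial_aE=\int2(\nabla X-g)(\nabla\psi,\nabla\psi)+(n-\dv X)\,\mathsf L+\big(h^2(2U-XU)-hXZ\big)\psi^2 .
\end{equation}
In particular $|a\,\partial_aE|\lesssim\cI$.
\end{lemma}

\begin{proof}
Since $a\partial_a=2h\partial_h$, the formula for the derivative reads $a\,\partial_aE=2\int(h^2U\psi^2-|\nabla\psi|^2)$. Add \eqref{R2} with $Y=X$, and use $\int\mathsf L=0$.
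\end{proof}

\subsection{The Cohomogeneity-One Neck}\label{subsec neck}

On the curve \eqref{profile} with $a=1$ we have $s=r\sin\alpha$ and $r^n\cos n\alpha=1$. With $'=d/d\ell$,
\[
 \alpha'=r^{-n-1},\qquad r'=\sin n\alpha,\qquad r''=nr^{-2n-1},\qquad s'=\cos((n-1)\alpha).
\]
Put $w=(n-1)r'/r$ and $b=s/s'$. Then
\begin{equation}\label{wb}
 w^2+2w'=\frac{n-1}{r^2}\big(n-3+(n+3)r^{-2n}\big),\qquad b'=1-\frac{ss''}{s'^2}\ge1 .
\end{equation}
After rescaling by $a^{-1}$, the operator of the introduction becomes
\begin{equation}\label{Ha}
 H_a=h^{-1}(\partial_\ell^2+w\partial_\ell)-\tfrac b2\,\partial_\ell+1 .
\end{equation}
This is $\cH_a$ acting on functions of $\ell$, for $M=\R\times S^{n-1}$, $g=d\ell^2+r^2g_{S^{n-1}}$ and $F'=b/2$. Near $\ell=+\infty$, both $r'$ and $b/r$ are analytic functions of $r^{-n}$ with limit $1$. So $(M,g,F)$ has order $\eta=n$, and for $\ell\ge0$ we have
\[
 r=\ell+O(1),\qquad b=\ell+O(1),\qquad U=b^2/16\lesssim\ell^2,\qquad 0\le U'=\ell/8+O(1).
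\]
Here $X=rr'\partial_\ell$ satisfies $\dv X=n$ and $\nabla X(\partial_\ell,\partial_\ell)=1+(n-1)r^{-2n}$. For odd functions of $\ell$ we drop a constant factor from the normalization, and require $h\int_0^\infty\psi^2r^{n-1}d\ell=1$ and $\psi'(0)>0$. Then \eqref{virial} becomes
\begin{equation}\label{virial neck}
 a\,\partial_aE=\cJ[\psi]+\cR,\qquad|\cR|\lesssim\int_0^\infty r^{-n}(h+h^2r^2)\,\psi^2r^{n-1}\,d\ell .
\end{equation}
Finally, the substitution $t=r^{-2n}$ gives
\begin{equation}\label{beta}
 \int_0^\infty r^{-p}\,d\ell=\frac1{2n}\,\mathrm B\Big(\frac{p-1}{2n},\frac12\Big)\qquad(p>1).
\end{equation}

\section{Eigenvalues Without Symmetry}\label{sec general}

We first bound $\cI$ for an arbitrary eigenfunction. Integrating Lemma~\ref{lem virial} in $a$ then gives the rates in Theorem~\ref{thm general}, and a flux computation gives the leading constant.

\subsection{Estimates for the Eigenfunctions}

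In this subsection $\omega$ is small and $\eta\notin\{1,n-2\}$. The interior and exterior regions are separated at the wavelength $r=1/\omega$. We estimate both in terms of the finite quantity
\[
 N=1+\sup_{R\ge1/\omega}\frac\omega R\int_{r\le R}\psi^2 ,
\]
and then show that $N$ is bounded.

\begin{lemma}[Exterior Estimate]\label{lem ext}
For each fixed $\delta>0$ we have $\int_{r\ge\delta/\omega}r^{-\eta}\,\mathsf e\lesssim N\tau$.
\end{lemma}

\begin{proof}
Let $R\ge1/\omega$. Use \eqref{R1} with a cutoff that equals $1$ on $\{r\le R\}$, vanishes on $\{r\ge2R\}$, and has $|\Delta\zeta|\lesssim R^{-2}\le\omega^2$. Together with \eqref{energy} this gives $\int_{r\le R}\mathsf e\lesssim N\omega\min\{R,R_*\}$. Multiply by $R^{-\eta}$ and sum over $R=2^i/\omega$, $i\ge0$. The result is $O(N\omega^\eta)$ if $\eta>1$, and $O(N\omega R_*^{1-\eta})$ if $\eta<1$. Both are $O(N\tau)$.
\end{proof}

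For $R\ge r_0$, let $\bar\psi_i(R)$ be the average of $\psi(R,\cdot)$ over $\Sigma_i$. Let $\Phi_i(R)$ be the outward flux of $\nabla\psi$ through $S_i(R)=\{R\}\times\Sigma_i$, and put $\Phi_i=\Phi_i(r_0)$. Set
\[
 A=N^{1/2}\omega^{n/2-1},\qquad
 \vartheta(\omega)=\begin{cases}\omega^{n-2},&n\ge3,\\|\log\omega|^{-2},&n=2.\end{cases}
\]

\begin{lemma}[Interior Estimate]\label{lem int}
On $\{r\le1/\omega\}$ we have $|\psi|+r|\nabla\psi|\lesssim A$. For $r_0\le R\le1/\omega$,
\begin{gather}
 \Phi_i(R)=\Phi_i+O(A\omega^2R^n),\qquad\sum_i\Phi_i=O(A\omega^2),\label{flux}\\
 |\Sigma_i|\,\bar\psi_i'(R)=\Phi_iR^{1-n}+O(A\omega^2R+AR^{-1-\eta}).\label{mean}
\end{gather}
Moreover $\int_{r\le1/\omega}r^{-\eta}\,\mathsf e\lesssim N(\vartheta(\omega)+\omega^\eta)$.
\end{lemma}

\begin{proof}
Choose $r_1\ge r_0$ with $\Delta r^2\ge1$ on $\{r\ge r_1\}$. Let $\varphi$ solve $\Delta\varphi=1$ on $\{r\le r_1\}$ with zero boundary values, and extend it by $C_1(r^2-r_1^2)$. If $C_1$ is large, the normal derivative jumps upward, so $\Delta\varphi\ge1$ weakly on $M$. The maximum principle now gives, for $R\ge r_1$,
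\[
 \sup_{r\le R}|\psi|\le\sup_{r=R}|\psi|+CR^2\sup_{r\le R}|\Delta\psi| .
\]
On $\{r\le4/\omega\}$ we have $|\Delta\psi|\lesssim\omega^2|\psi|$. So the last term is absorbed when $R=\delta/\omega$ with a small fixed $\delta$. On $\{\delta/\omega\le r\le2/\omega\}$, interior elliptic estimates give $\psi^2\lesssim\omega^n\int_{r\le4/\omega}\psi^2\lesssim A^2$. Hence $|\psi|\lesssim A$ on $\{r\le2/\omega\}$. The gradient bound follows from interior estimates on balls of radius comparable to $r$.

The divergence theorem gives \eqref{flux}. Since $\Phi_i(R)=|\Sigma_i|R^{n-1}\bar\psi_i'(R)+O(AR^{n-2-\eta})$, we obtain \eqref{mean}. If $n\ge3$, then
\[
 \int_{r\le1/\omega}r^{-\eta}\,\mathsf e\lesssim A^2\int_1^{1/\omega}R^{n-3-\eta}\,dR\lesssim N(\omega^{n-2}+\omega^\eta).
\]

Now let $n=2$, so that $A^2=N$. The zeroth-order part of $\mathsf e$ contributes $O(N\omega^{\min\{\eta,1\}})$, which is acceptable. Integrating \eqref{mean} over $[r_0,1/\omega]$ gives $|\Phi_i|\lesssim A/|\log\omega|$. Let $\cD(R)=\int_{r\le R}|\nabla\psi|^2$. Integration by parts and \eqref{flux} give
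\[
 \cD(R)=\sum_i\int_{S_i(R)}(\psi-\bar\psi_i)\,\partial_\nu\psi+\sum_i\big(\bar\psi_i(R)-\bar\psi_1(R)\big)\Phi_i+O(N\omega^2R^2).
\]
The first sum is $O(R\cD'(R))$, by the Poincar\'e inequality on circles. Cauchy--Schwarz along the ends, and the Poincar\'e and trace inequalities on the connected set $\{r\le r_0\}$, give $|\bar\psi_i(R)-\bar\psi_1(R)|^2\lesssim\cD(R)\log R$. Thus, for some fixed $0<\beta<\min\{\eta,1\}$,
\[
 \cD\le\beta^{-1}R\cD'+CN\big(|\log\omega|^{-2}\log R+\omega^2R^2\big).
\]
This is a lower bound for $(R^{-\beta}\cD)'$. Integrate it from $R$ to $1/\omega$, and use the bound $\cD(1/\omega)\lesssim N$ from the proof of Lemma~\ref{lem ext}. We get
\[
 \cD(R)\lesssim N\big((\omega R)^\beta+|\log\omega|^{-2}\log R\big).
\]
A dyadic sum now gives $\int_{r\le1/\omega}r^{-\eta}|\nabla\psi|^2\lesssim N|\log\omega|^{-2}$.
\end{proof}

\begin{proposition}\label{prop N}
There is $\epsilon_0>0$ such that $\tau\le\epsilon_0$ implies $N\lesssim1$ and $\cI\lesssim\vartheta(\omega)+\tau$.
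\end{proposition}

\begin{proof}
Let $R\ge1/\omega$, $r_R=(R^2+r^2)^{1/2}$ and $Y=X/r_R$. Then
\[
 \nabla Y\ge\big(R^2r_R^{-3}-CR^{-1}r^{-\eta}\big)g,\qquad|YV|\lesssim h^2r+hR^{-1}r^{-\eta}.
\]
Also $\dv Y=\zeta+O(R^{-1}r^{-\eta})$, where $\zeta=nr_R^{-1}-r^2r_R^{-3}$ satisfies $|\Delta\zeta|\lesssim r_R^{-3}$. By \eqref{R2}, \eqref{R1} and \eqref{energy},
\[
 \frac1R\int_{r\le2R}|\nabla\psi|^2\lesssim\int r_R^{-3}\psi^2+\omega+\frac{\cI}R\lesssim\omega\Big(\frac N{(\omega R)^2}+1+\cI\Big).
\]
Next apply \eqref{R1} with the cutoff from Lemma~\ref{lem ext}. On $\{r\le2R\}$ we have $|V|\lesssim Rh^2r+\omega^2r^{-\eta}$. Therefore
\[
 \omega^2\int_{r\le R}\psi^2\lesssim\int_{r\le2R}|\nabla\psi|^2+\omega R+\cI+\frac N{\omega R}.
\]
Together these give
\[
 \frac\omega R\int_{r\le R}\psi^2\le C\Big(1+\cI+\frac N{(\omega R)^2}\Big).
\]
Fix $T\ge1$. Use this bound for $R\ge T/\omega$, and compare smaller radii with $T/\omega$. It follows that $N\le1+CT(1+\cI)+CN/T$. Choosing $T$ large gives $N\lesssim1+\cI$. On the other hand, Lemmas~\ref{lem ext} and~\ref{lem int} give $\cI\lesssim N(\vartheta(\omega)+\tau)$. For small $\tau$ this term is absorbed.
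\end{proof}

\subsection{Convergence Rates}

Put $\hat\psi=a^{1-n/2}\psi$. This function has unit $L^2$ norm for the metric $a^2g$.

\begin{lemma}\label{lem conv}
For each fixed $j$ we have $E_j(a)\to E_j(0)$ as $a\to0$. Let $\psi_j$ be mutually orthogonal eigenfunctions for the $E_j(a)$. Every sequence $a\to0$ has a subsequence along which the $\hat\psi_j$ converge, locally smoothly on $\cC$ and with no loss of $L^2$ mass, to orthonormal eigenfunctions $\phi_j$ of $P_0$. On the neck, the same holds within the class of odd functions of $\ell$.
\end{lemma}

\begin{proof}
Test functions in $C_c^\infty(\cC)$ give $\limsup E_j(a)\le E_j(0)$. So $\tau\to0$, and Proposition~\ref{prop N} applies. By Lemma~\ref{lem int}, $\hat\psi_j$ is bounded on $\{r\le1/\omega\}$, so no mass concentrates at the vertex. By \eqref{energy}, no mass escapes to infinity and the energies are bounded. Elliptic estimates give orthonormal limits that solve the limiting equation on $\cC$, have finite energy, and are bounded near the vertex. The vertex has zero capacity because $n\ge2$. Hence the limits lie in the form domain of $P_0$ and are eigenfunctions. This gives $\liminf E_j(a)\ge E_j(0)$. The argument applies equally in a symmetry class.
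\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm general}(i) and (ii)]
Write $\omega^0,\tau^0$ for the quantities in the statement, which are formed with $E_j(0)$. Suppose first that $\tau^0(a)\le\epsilon$. Let $(0,a_1]\subset(0,a]$ be the largest interval on which $|E_j-E_j(0)|\le\frac14$. It is nonempty by Lemma~\ref{lem conv}. On it, $\omega$ and $\tau$ are comparable to $\omega^0$ and $\tau^0$. For small $\epsilon$, Lemma~\ref{lem virial} and Proposition~\ref{prop N} therefore give
\[
 |a\,\partial_aE_j|\lesssim\vartheta(\omega^0)+\tau^0 .
\]
Integrating from $0$ gives the asserted bound for $|E_j-E_j(0)|$ on $(0,a_1]$. That bound is less than $\frac18$ for small $\epsilon$, so $a_1=a$.

Now let $n\ge3$ and $\tau^0>\epsilon$. Each $E_j$ is bounded on $(0,1]$, so we may assume that $E=E_j(0)$ is large. Then $a\ge E^{-p}$ for a fixed $p$. With $\bar\eta=\min\{\eta,2\}$, Lemma~\ref{lem count} gives
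\[
 |E_j(a)-E_j(0)|\lesssim1+(\omega^0)^{\bar\eta}E^{1-\bar\eta}.
\]
The right side is $O(\tau^0)$, and it is at most $2$ if $\eta\ge2$.
\end{proof}

\subsection{Splitting of the Conical Eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm general}(iii)]
Fix an eigenvalue $E^0$ of $P_0$ with eigenspace $\mathcal V$. Take a subsequence as in Lemma~\ref{lem conv}. The limits $\phi_j$ with $E_j(0)=E^0$ form an orthonormal basis of $\mathcal V$. Fix such a $j$. Below, fluxes and averages refer to $\hat\psi_j$. So \eqref{flux} and \eqref{mean} hold with $A=O(1)$ and $\omega=O(a)$, and $\hat\psi_j$ is bounded on $\{ar\le1\}$.

\emph{Step 1: Green's identity.} Let $\phi\in\mathcal V$ and $\bp=\bp(\phi)$. By \eqref{cone}, there is $0<\delta<\min\{2,\eta-n+2\}$ with $|\nabla^l(\phi-p_i)|\lesssim\rho^{\delta-l}$ for $\rho\le1$ and $l\le2$. Let $\zeta_i(r)$ be a fixed cutoff, supported in the $i$-th end and equal to $1$ near infinity. Put $\phi^a=\sum_i\zeta_i\,\phi(ar,\cdot)$ and $\zeta_{\bp}=\sum_ip_i\zeta_i$. Since $P_0\phi=E^0\phi$,
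\[
 (-\Delta+V-hE^0)\phi^a=-\Delta\zeta_{\bp}+
 \begin{cases}O\big((ar)^\delta r^{-2-\eta}\big),&ar\le1,\\ O\big(a^{2+\eta}e^{-ar}\big),&ar\ge1.\end{cases}
\]
Integrate against $\hat\psi_j\,dV_g$. The error contributes $O(a^\delta)$; on $\{ar\ge1\}$ we use Cauchy--Schwarz. By the coarea formula and \eqref{flux}, $-\int\hat\psi_j\Delta\zeta_{\bp}=\sum p_i\Phi_i+O(a^2)$. Hence
\begin{equation}\label{green}
 a^{2-n}\big(E_j(a)-E^0\big)\big(\langle\phi_j,\phi\rangle+o(1)\big)=\sum_ip_i\Phi_i+O(a^\delta).
\end{equation}

\emph{Step 2: the fluxes.} Put $\bq=\bp(\phi_j)$. Along a further subsequence, $\hat\psi_j$ converges locally smoothly on $M$ to a bounded harmonic function $\xi$. Integrate \eqref{mean} from $R$ to $\rho/a$. Then let $a\to0$, followed by $R\to\infty$ and $\rho\to0$.

If $n\ge3$, the integral is $O(R^{2-n}+R^{-\eta}+\rho^2)$. So $\xi=\xi_{\bq}$, and integration by parts gives $\sum p_i\Phi_i\to\cQ(\bq,\bp)$.

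If $n=2$, the bound on $\cI$ shows that $\xi$ is a constant. We obtain $|\log a|\,\Phi_i\to|\Sigma_i|(q_i-\xi)$. Since $\sum\Phi_i=O(a^2)$, we have $\xi=\bar q$. So $|\log a|\sum p_i\Phi_i\to\cQ(\bq,\bp)$.

\emph{Step 3: diagonalization.} Taking $\phi=\phi_j$ in \eqref{green} gives
\[
 \big(E_j(a)-E^0\big)/\varepsilon_a\to\cQ\big(\bp(\phi_j),\bp(\phi_j)\big).
\]
Taking $\phi=\phi_{j'}$ with $j'\ne j$ then gives $\cQ(\bp(\phi_j),\bp(\phi_{j'}))=0$. So the limits are the eigenvalues of the form $\cQ(\bp(\cdot),\bp(\cdot))$ on $\mathcal V$, in increasing order. In particular they do not depend on the subsequence. By \eqref{vertex}, the nonzero ones are $\gamma_k\kappa_2,\dots,\gamma_k\kappa_m$ if $E^0=\frac n4+k$, and there are none otherwise.
\end{proof}

\section{The Cohomogeneity-One Spectrum}\label{sec neck}

We now return to odd functions on the neck, and use the notation of Subsection~\ref{subsec neck} on the half-line $\ell>0$.

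\subsection{Spectral Gap}

We replace the drift $w$ by a multiple of $1/s$ with the same leading behavior at infinity. This lowers the Schr\"odinger potential. The new operator admits a sequence of Darboux transformations, each of which gains at least one unit in the spectrum.

\begin{proof}[Proof of Theorem~\ref{thm gap}]
For a function $W$ write $\mathcal P_\pm[W]=W^2/4\pm W'/2$. By \eqref{Ha}, the substitution $v=r^{(n-1)/2}e^{-hF/2}u$ transforms $h(1-H_a)$ into
\[
 T=-\partial_\ell^2+\mathcal P_+[w-hb/2]
\]
on $L^2(0,\infty)$, with a Dirichlet condition at $0$. The space $C_c^\infty(0,\infty)$ is a form core. We must show that the $k$-th eigenvalue of $T$, counted from $k=0$, exceeds $hk$.

For integers $j\ge0$ define
\[
 \tilde w=\frac{(n-1)\sin\alpha_0}s,\qquad W_j=\tilde w+\frac{2j}b-\frac{hb}2,\qquad D_j=\partial_\ell-\frac{W_j}2,\qquad D_j^*=-\partial_\ell-\frac{W_j}2 .
\]
On $C_c^\infty(0,\infty)$ we have $D_j^*D_j=-\partial_\ell^2+\mathcal P_+[W_j]$ and $D_jD_j^*=-\partial_\ell^2+\mathcal P_-[W_j]$. By Lemma~\ref{lem trig},
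\begin{equation}\label{comp}
 T-D_0^*D_0=\frac{(w^2+2w')-(\tilde w^2+2\tilde w')}4+\frac{hb}4(\tilde w-w)=:q>0 .
\end{equation}
Since $\tilde w'=-\tilde w/b$ and $b'\ge1$,
\begin{equation}\label{ladder}
\begin{aligned}
 D_jD_j^*-D_{j+1}^*D_{j+1}&=-W_j'-\frac{W_j}b+\frac{b'-1}{b^2}\\
 &=\frac h2(1+b')+(2j+1)\frac{b'-1}{b^2}\ge h .
\end{aligned}
\end{equation}

Let $\mu_{j,k}\ge0$ be the infimum, over $(k+1)$-dimensional subspaces $\mathcal S\subset C_c^\infty(0,\infty)$, of the maximum of $\|D_jv\|^2/\|v\|^2$ on $\mathcal S$. We claim that $\mu_{j,k}\ge h+\mu_{j+1,k-1}$ for $k\ge1$. Suppose $\|D_jv\|^2\le\mu\|v\|^2$ on $\mathcal S$. The equation $D_j^*z=v$ has a solution $z\in C_c^\infty(0,\infty)$ exactly when $\int v\exp(\frac12\int_1^\ell W_j)\,d\ell=0$. So there is a $k$-dimensional space of such $z$ with $v=D_j^*z\in\mathcal S$. On that space
\[
 \|v\|^2=\langle D_jv,z\rangle\le\sqrt\mu\,\|v\|\,\|z\| .
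\]
Thus $\|D_j^*z\|^2\le\mu\|z\|^2$, and \eqref{ladder} gives $\|D_{j+1}z\|^2\le(\mu-h)\|z\|^2$. This proves the claim, and by induction $\mu_{0,k}\ge hk$.

By \eqref{comp} and the min-max principle, the $k$-th eigenvalue of $T-\min\{q,1\}$ is at least $hk$. It is strictly smaller than that of $T$, because $\min\{q,1\}$ is positive definite on the span of the first $k+1$ eigenfunctions of $T$. Hence $\lambda_k(a)<1-k$.

Finally, a weighted Laplacian on a complete manifold is essentially self-adjoint. So a function $v$ as in the statement lies in the domain of $H_a$, and $\langle v,H_av\rangle\le\lambda_{K+1}(a)\|v\|^2$.
\end{proof}

\subsection{Interior and Exterior Asymptotics}

Let $\psi$ be the $k$-th odd eigenfunction of $P_a$, with eigenvalue $E=1+\frac n4-\lambda_k(a)$. By Theorem~\ref{thm gap}, $E>k+\frac n4$. The function $v=r^{(n-1)/2}\psi$ satisfies
\begin{equation}\label{ode}
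 v''+(\omega^2-h^2U-V_1)v=0,\qquad V_1=\frac{w^2}4+\frac{w'}2+hZ=O(r^{-2}),
\end{equation}
and $r^{n-1}\psi'^2=(v'-wv/2)^2$. Put $e=v'^2+\omega^2v^2$.

We treat $\psi=\chi_\omega$ as the case $h=0$, $R_*=\infty$ of this equation. In that case $|e'|\lesssim e/(\omega r^2)$. So $e$ has a positive limit for every nonzero solution, the normalization \eqref{chi} makes sense, and
\begin{equation}\label{amp chi}
 |\log(\pi e/\omega)|\lesssim(\omega r)^{-1}.
\end{equation}
Let $y(\ell)=\int_0^\ell r^{1-n}\,d\ell$.

\begin{lemma}[Interior Asymptotics]\label{lem volterra}
There is $\delta_0>0$ such that on $\{\omega r\le\delta_0\}$, both for eigenfunctions and for $\chi_\omega$,
\[
 \psi=\psi'(0)\,y\,\big(1+O(\omega^2r^2)\big),\qquad r^{n-1}\psi'=\psi'(0)\big(1+O(\omega^2r^ny)\big).
\]
The first error term is at most $\frac12$ in absolute value.
\end{lemma}

\begin{proof}
On $\{\omega r\le1\}$ we have $|(r^{n-1}\psi')'|\lesssim\omega^2r^{n-1}|\psi|$. Let $S(\ell)=\sup_{(0,\ell]}|\psi|/y$. Two integrations give
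\[
 |r^{n-1}\psi'-\psi'(0)|\lesssim\omega^2r^nyS,\qquad|\psi-\psi'(0)y|\lesssim\omega^2r^2yS .
\]
For small $\delta_0$ the second estimate gives $S\le2\psi'(0)$.
\end{proof}

The next lemma shows that highly excited eigenfunctions have the same amplitude as $\chi_\omega$.

\begin{lemma}[Exterior Amplitude]\label{lem amp}
Along any sequence with $a\to0$ and $k\to\infty$, uniformly on $0\le\ell\le R_*$,
\begin{equation}\label{amp}
 |\log(\pi e/\omega)|\le\frac C{\omega r}+\frac{C\ell^2}{R_*^2}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Both $E=\omega R_*$ and $R_*=\sqrt E/a$ tend to infinity. Let $\cE=v'^2+(\omega^2-h^2U)v^2$. By \eqref{ode},
\begin{equation}\label{EE}
 \cE'=-h^2U'v^2+2V_1vv',\qquad\cE-2(\omega^2-h^2U)v^2=\tfrac12(v^2)''-V_1v^2 .
\end{equation}
On $[0,R_*]$ we have $h^2U/\omega^2=U/R_*^2\le\min\{\frac12,C\ell^2/R_*^2\}$. The first identity then gives $|(\log\cE)'|\lesssim U'/R_*^2+1/(\omega r^2)$. Therefore
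\begin{equation}\label{gronwall}
 \Big|\log\frac{e(\ell)}{e(\ell_1)}\Big|\lesssim\frac1{\omega r(\ell)}+\frac{\ell_1^2}{R_*^2}\qquad(0\le\ell\le\ell_1\le R_*).
\end{equation}

Set $x=\ell/(4R_*)$, and regard $d\mu=hv^2d\ell$ as a probability measure in $x$. Its second moment is bounded, by \eqref{energy}. For fixed $x>0$, \eqref{energy} also gives $\int_\ell^\infty|V_1vv'|\le C_xR_*^{-2}\omega/h=C_x\omega/E$. Integrating the first identity in \eqref{EE} from infinity, we find
\begin{equation}\label{tail}
 \frac{\cE}\omega=\frac12\int_x^\infty t\,d\mu(t)+o(1),
\end{equation}
locally uniformly in $x>0$. In particular $e(R_*)\lesssim\omega$. By \eqref{gronwall}, $v^2\lesssim1/\omega$ on $[0,R_*]\cap\{\omega r\ge\delta_0\}$. This bound extends to all of $[0,R_*]$, because by Lemma~\ref{lem volterra} $v$ is comparable to an increasing function on $\{\omega r\le\delta_0\}$. Hence $\mu([0,x])\lesssim x$.

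Let $\mu_\infty$ be a subsequential weak limit. It is a probability measure with no atom at $0$. Put $G(x)=\int_{(x,\infty)}t\,d\mu_\infty$. Multiply the second identity in \eqref{EE} by $h\omega^{-2}\zeta(x)$, where $\zeta\in C_c^\infty(0,\infty)$, and integrate in $\ell$. After integrating by parts, the right side is $O(E^{-2})$. With \eqref{tail} we obtain
\[
 G\,dx=(1-x^2)\,d\mu_\infty\qquad\text{on }(0,\infty).
\]
Since $G\ge0$, the measure $\mu_\infty$ is supported in $[0,1]$. On $(0,1)$ we get $G'=-xG/(1-x^2)$, so $G=c\sqrt{1-x^2}$. Then $\mu_\infty(\{1\})=G(1-)=0$, and total mass one forces $c=2/\pi$.

Thus $\cE/\omega\to\sqrt{1-x^2}/\pi$ for every $x\in(0,1)$. In particular $|\log(\pi e/\omega)|\le Cx^2+o(1)$ at $\ell=4xR_*$, for each fixed $x\le\frac14$. Compare any other point of $[0,R_*]$ with this one using \eqref{gronwall}, and let $x\to0$ sufficiently slowly.
\end{proof}

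\subsection{Matching}

\begin{proposition}\label{prop match}
The function $\omega\mapsto\cJ[\chi_\omega]$ is positive and continuous. As $\omega\to\infty$, it is asymptotic to $d_n\omega$. As $\omega\to0$, it is asymptotic to $(n-2)c_n\omega^{n-2}$ if $n\ge3$, and to $\frac12|\log\omega|^{-2}$ if $n=2$. Moreover, as $a\to0$, uniformly in $k$,
\begin{equation}\label{dE}
 a\,\partial_aE=(1+o(1))\,\theta_k\,\cJ[\chi_\omega],\qquad\omega=a\sqrt E .
\end{equation}
\end{proposition}

\begin{proof}
We compute $\cJ[\psi]+\cR$ along three kinds of sequences:
\begin{enumerate}
\item[(a)] eigenfunctions with $a\to0$ and $k$ fixed;
\item[(b)] eigenfunctions with $a\to0$ and $k\to\infty$;
\item[(c)] the functions $\chi_\omega$, for which $\cR=0$.
\end{enumerate}
Put $\theta=\theta_k$ in (a), and $\theta=1=\lim_k\theta_k$ in (b) and (c). It suffices to treat sequences with $\omega\to\omega_\infty\in[0,\infty]$, and we may pass to subsequences freely.

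\emph{Case 1: $\omega_\infty>0$.} Only (b) and (c) occur. By \eqref{amp} and \eqref{amp chi}, $e\lesssim\omega$ on $[0,R_*]$. So the integrand of $\cJ[\psi]/\omega$ is $O(r^{-2n})$ there. By \eqref{energy}, the region $\ell\ge R_*$ contributes $O(R_*^{1-2n})$ to $\cJ[\psi]/\omega$. Likewise $|\cR|\lesssim h+R_*^{-n}\to0$. It therefore suffices to find the limit of the integrand on compact sets.

If $\omega_\infty<\infty$, then $\psi$ converges in $C^1_{loc}$ to a solution of the equation in \eqref{chi}. The limit satisfies \eqref{amp chi}, so it equals $\chi_{\omega_\infty}$. Thus $\cJ[\psi]\to\cJ[\chi_{\omega_\infty}]>0$.

If $\omega_\infty=\infty$, then $e/\omega\to1/\pi$ and $v\to0$ locally uniformly. By \eqref{EE}, $v'^2-\omega^2v^2\to0$ in distributions. So the locally bounded functions $r^{n-1}\psi'^2/\omega$ converge weakly to $1/(2\pi)$. By \eqref{beta},
\[
 \frac{\cJ[\psi]}\omega\to\frac{n-1}\pi\int_0^\infty r^{-2n}\,d\ell=d_n .
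\]

\emph{Case 2: $\omega_\infty=0$.} Put
\[
 \Psi(z)=\omega^{1-n/2}\psi(z/\omega),\qquad\sigma=\omega^{1-n/2}\psi'(0)\,y(1/\omega).
\]
We may assume that $\Psi\to\Psi_\infty$ in $C^1_{loc}(0,\infty)$. This follows from Lemma~\ref{lem conv} in (a), and from \eqref{amp}, \eqref{amp chi} and the equation in (b) and (c). For fixed $z$ we have $y(z/\omega)\sim y(1/\omega)$. So Lemma~\ref{lem volterra} shows that $\Psi_\infty$ is bounded near $0$, and that $\sigma\to\Psi_\infty(0+)$. We claim that
\begin{equation}\label{sigma}
 \Psi_\infty(0+)^2=\frac\theta{2^{n-1}\Gamma(n/2)^2}.
\end{equation}
In (a), Lemma~\ref{lem conv} and \eqref{vertex} give $\Psi_\infty(0+)^2=(k+n/4)^{1-n/2}\gamma_k$, which is \eqref{sigma}. In (b) and (c), the limit solves $\Psi''+\frac{n-1}z\Psi'+\Psi=0$, and $z^{n-1}(\Psi'^2+\Psi^2)\to1/\pi$ as $z\to\infty$. Being bounded near $0$, it equals $2^{-1/2}z^{1-n/2}J_{n/2-1}(z)$ up to sign, where $J_{n/2-1}$ is the Bessel function. This again gives \eqref{sigma}. In particular $\psi'(0)^2\gtrsim\vartheta(\omega)$.

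The region $\{\omega r\ge\delta_0\}$ contributes $O(\omega^n)=o(\psi'(0)^2)$ to $\cJ[\psi]$ and to $\cR$. For eigenfunctions this follows from Lemma~\ref{lem ext} and Proposition~\ref{prop N} with $\eta=n$, and for $\chi_\omega$ from \eqref{amp chi}. On $\{\omega r\le\delta_0\}$ we use Lemma~\ref{lem volterra}. The contribution to $\cR$ is $O(\omega^2|\log\omega|^3\psi'(0)^2)$. The integrand of $\cJ[\psi]/\psi'(0)^2$ is bounded by the integrable function $C(r^{1-3n}+r^{-n-3}y^2)$. By dominated convergence,
\[
 \cJ[\psi]+\cR\sim\psi'(0)^2\cdot2(n-1)\int_0^\infty r^{1-3n}\,d\ell .
\]
Now $(r^{2-n}r')'=(2-n)r^{1-n}+2(n-1)r^{1-3n}$. So the factor multiplying $\psi'(0)^2$ is $(n-2)y(\infty)$ if $n\ge3$, and $1$ if $n=2$. In the first case $y(\infty)$ is given by \eqref{beta}, and in the second $y(1/\omega)\sim|\log\omega|$. With \eqref{sigma} we conclude that
\[
 \cJ[\psi]+\cR\sim\theta\,(n-2)c_n\omega^{n-2}\quad(n\ge3),\qquad
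 \cJ[\psi]+\cR\sim\frac\theta{2|\log\omega|^2}\quad(n=2).
\]

The sequences (c) give the assertions about $\cJ[\chi_\omega]$. Comparing (a) and (b) with (c), and using \eqref{virial neck}, gives \eqref{dE}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm asymp}]
Proposition~\ref{prop match} shows that the integral defining $\Theta$ converges, and gives the stated properties of $\Theta$. It remains to replace $\omega$ by $\omega_k$ in \eqref{dE}.

If $\omega\le\sqrt a$, then $\cJ[\chi_\omega]\lesssim|\log a|^{-2}$. If $\omega\ge\sqrt a$, then $\cJ[\chi_\omega]\lesssim1+\omega\lesssim\sqrt{aE}$. The sequence $\theta_k$ is bounded. So for small $a$ and all $k$,
\[
 0<a\,\partial_aE\lesssim\sqrt E\,|\log a|^{-2}.
\]
For each $k$, Lemma~\ref{lem conv} gives $E\to k+n/4$ as $a\to0$. Integrating, we get $0<\sqrt E-\sqrt{k+n/4}\lesssim1/|\log a|$. Hence $\omega/\omega_k\to1$ uniformly in $k$.

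By its continuity and its asymptotics, $\log\cJ[\chi_\omega]$ is a uniformly continuous function of $\log\omega$. Therefore $a\,\partial_aE=(1+o(1))\theta_k\omega_k\Theta'(\omega_k)$, uniformly in $k$. This is the second formula of the theorem. The first follows by integrating in $a$, since the integrand is positive.
\end{proof}

\appendix
\section{Auxiliary Estimates}\label{sec app}

\subsection{The Comparison Drift}

\begin{lemma}\label{lem trig}
Let $n\ge2$ and $\tilde w=(n-1)\sin\alpha_0/s$. For $\ell>0$ we have $\tilde w>w$ and $w^2+2w'\ge\tilde w^2+2\tilde w'$.
\end{lemma}

\begin{proof}
For $0<\alpha<\alpha_0$ we have $\tilde w>(n-1)/r>w$. By \eqref{wb},
\[
 (w^2+2w')-(\tilde w^2+2\tilde w')\ge\frac{n-1}{s^2}\,\Pi(\alpha),
\]
where
\[
 \Pi(\alpha)=(n-3)\sin^2\alpha+2\sin\alpha_0\cos((n-1)\alpha)-(n-1)\sin^2\alpha_0 .
\]
Since $\cos((n-1)\alpha_0)=\sin\alpha_0$, we have $\Pi(\alpha_0)=0$. So it suffices to show that
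\[
 \tfrac12\,d\Pi/d\alpha=(n-3)\sin\alpha\cos\alpha-(n-1)\sin\alpha_0\sin((n-1)\alpha)\le0 .
\]
This is clear for $n\le3$. For $n\ge4$, concavity of the sine gives $\sin((n-1)\alpha)\ge(\alpha/\alpha_0)\cos\alpha_0$. Hence
\[
 \tfrac12\,d\Pi/d\alpha\le\alpha\Big(n-3-(n-1)\frac{\sin(\pi/n)}{\pi/n}\Big)\le\alpha\Big(-2+\frac{(n-1)\pi^2}{6n^2}\Big)<0 .\qedhere
\]
\end{proof}

\subsection{Counting Large Eigenvalues}

\begin{lemma}\label{lem count}
Let $n\ge3$, $\bar\eta=\min\{\eta,2\}$ and $p>0$. If $E_j(0)$ is sufficiently large and $E_j(0)^{-p}\le a\le1$, then
\[
 |E_j(a)-E_j(0)|\le C_p\big(1+a^{\bar\eta}E_j(0)^{1-\bar\eta/2}\big).
\]
\end{lemma}

\begin{proof}
Let $\cN_a(E)$ be the number of eigenvalues of $P_a$ below $E$, and let $t=1+a^{\bar\eta}E^{1-\bar\eta/2}$. We first show that for large $E$ and $E^{-p-1}\le a\le1$,
\begin{equation}\label{weyl}
 |\cN_a(E)-\cN_0(E)|\lesssim tE^{n-1}.
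\end{equation}

Use the metric $a^2g$ and the coordinate $\rho=ar$. For suitable fixed $C_0$ and $r_1$, the function $\delta=C_0(a/\rho)^{\bar\eta}$ is at most $\frac12$ on $\Omega=\{\rho>ar_1\}$, and on $C_c^\infty(\Omega)$ the form of $P_a-E$ lies between the two forms
\[
 \int_\Omega\Big[(1\pm\delta)\Big(|\nabla\psi|_{g_{\cC}}^2+\frac{\rho^2}{16}\psi^2\Big)-(1\mp\delta)E\psi^2\Big]dV_{g_{\cC}} .
\]
In terms of $(1\pm\delta)^{1/2}\psi$, these are the forms of $P_0-E+O(\delta E+\rho^{-2})$. Since $\bar\eta\le2$, we have $\delta E\lesssim t(1+E\rho^{-2})$. We may thus compare with
\[
 T_\pm=P_0-E\pm\big(C_1t+\beta\rho^{-2}\big),\qquad\beta=C_1tE\lesssim E^{2-\bar\eta/2},
\]
where $C_1>r_1^2$ is large. Let $\cN_\pm$ be the number of negative Dirichlet eigenvalues of $T_\pm$ on $\Omega$. Then
\[
 \cN_+\le\cN_a(E)\le\cN_-+O(E^{n/2}).
\]
For the upper bound, use a partition $\zeta_1^2+\zeta_2^2=1$ with transition in $\{r_1<r<2r_1\}$. The localization error is $O(\rho^{-2})$ and is absorbed in $\beta$. The inner piece is controlled by $-\Delta_g-C(1+hE)$ on a fixed compact domain, which has $O(E^{n/2})$ negative eigenvalues.

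Separate variables, and label the modes on $\Sigma$ by $\nu=d+\frac n2-1\ge\frac12$. By Weyl's law, for large $z$ the number of modes with $\nu\le z$ is comparable to $z^{n-1}$. If $\nu^2\pm\beta\ge0$, the Friedrichs extension of
\[
 -\partial_\rho^2+\frac{\nu^2\pm\beta-1/4}{\rho^2}+\frac{\rho^2}{16}
\]
on $(0,\infty)$ has eigenvalues $k+\frac12+\frac12\sqrt{\nu^2\pm\beta}$. Restricting to $(ar_1,\infty)$ can only lower the count. For $T_+$ it lowers the count by at most one, since $T_+>0$ on $(0,ar_1)$. So each such mode changes the count, in the direction that concerns us, by $O(t+\beta/\nu)$ relative to $P_0-E$. Only modes with $\nu\lesssim E$ contribute. As $n\ge3$, the total is $O(tE^{n-1}+\beta E^{n-2})=O(tE^{n-1})$.

It remains to treat the modes of $T_-$ with $\nu^2<\beta$. There are $O(\beta^{(n-1)/2})=O(\beta E^{n-3})$ of them. For each one, the potential is positive on $\rho\ge C\sqrt E$, and a dyadic interval $[R,2R]$ carries $O(\sqrt\beta+R\sqrt E)$ negative Neumann eigenvalues. Summing over $ar_1\le R\lesssim\sqrt E$ gives $O(\sqrt\beta\log E+E)=O(E)$ for each mode. This proves \eqref{weyl}.

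Each mode with $\nu\le E$ gives $P_0$ an eigenvalue in every unit interval above $E$. Hence $\cN_0(E+T)-\cN_0(E)\gtrsim TE^{n-1}$ for $T\ge1$. Evaluate $t$ at $E_j(0)$, and note that $t=o(E_j(0))$. By \eqref{weyl}, for a large constant $C_p$,
\[
 \cN_a\big(E_j(0)-C_pt\big)\le j<\cN_a\big(E_j(0)+C_pt\big).\qedhere
\]
\end{proof}

\end{document}
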